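# Homoclinic graphs and robustness of non-saddle sets on arbitrary manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Sanjurjo proved that, on a closed manifold $M$ with $H^1(M;\mathbb Z)=0$, a connected isolated non-saddle set has no homoclinic orbits. We replace this by a complete classification: for every closed smooth manifold, we determine which graphs of homoclinic connections occur. In dimension at least three the only obstruction is the corank of the fundamental group. On surfaces the genus of the graph also enters. We also extend their robustness theorem to continuous flows on all topological manifolds, where a single Betti number decides whether non-saddleness persists. Finally, we extend their test for dissonant points from surfaces to all dimensions, and we show that their planar stability theorem fails in every higher dimension.

## 1. Introduction

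Throughout, $M$ is a connected metrizable topological $n$-manifold without boundary, and $n\ge2$. Flows are continuous and are written $xt=\varphi_t(x)$. Unless indicated otherwise, cohomology is Čech (Alexander–Spanier) cohomology, homology is singular, coefficients are $\mathbb Z_2$, and $\beta_k=\dim H^k$.

A compact invariant set $K$ is *isolated* if it is the maximal invariant subset of some compact neighbourhood. It is *non-saddle* if every neighbourhood $U$ contains a neighbourhood each of whose points has a semi-orbit in $U$. We always assume $\emptyset\ne K\neq M$. Put

$$W^+=\{x\notin K:\emptyset\ne\omega(x)\subset K\},\qquad W^-=\{x\notin K:\emptyset\ne\alpha(x)\subset K\}.$$

The *region of influence* is $\mathcal I(K)=K\cup W^+\cup W^-$, and the set of *homoclinic points* is $\mathcal H=W^+\cap W^-$. For an isolated non-saddle set, the *dissonant points* are the points of $\overline{\mathcal H}\setminus(\mathcal H\cup K)$ [BS, Prop. 16].

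### Previous results

**Structure.** Let $M$ be closed and let $K$ be a connected isolated non-saddle set. If $H^1(M;\mathbb Z)=0$, each component of $M\setminus K$ is locally attracted or locally repelled by $K$, so there are no homoclinic or dissonant points [BS, Thm. 25]. If $M$ is smooth and oriented and $H^1(M;\mathbb Z)\ne0$, dissonant points can occur [BS, Thm. 24].

The best refinement I know is due to Barge [B2, §3], building on Sánchez-Gabites [SG]. He defines a *complexity* $\mathfrak c$ of $\mathcal I(K)$ and bounds it by the rank of the kernel of $H^1(M)\to H^1(K)$, over $\mathbb Z$ or $\mathbb Z_2$. He also proves $\mathfrak c\le1$ on tori and the sharp bound $\mathfrak c\le g$ on the orientable surface of genus $g$, where he constructs flows with prescribed local complexities. Disconnected non-saddle sets, especially those with $\mathcal I(K)=M$, are studied in [BSS].

**Robustness.** Consider a differentiable family of flows on a closed orientable manifold with $H^1(M;\mathbb Z)=0$. The continuation of $K$ stays non-saddle if and only if it keeps its shape [BS, Thm. 39]; one direction is from [GS]. The same holds on surfaces for connected continuations [B1, Thm. 26]. On arbitrary smooth manifolds, Barge [B2, §4] gave necessary and sufficient cohomological conditions, again for differentiable families.

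**Dimension two.** On a closed orientable surface, a connected $K$ has no dissonant points if and only if $\chi(\mathcal I(K))$ is defined and equals $\chi(K)$ [BS, Thm. 32]; see also [BSS]. An isolated invariant continuum in the plane with $\mathcal I(K)=\mathbb R^2$ is positively or negatively asymptotically stable [BS, Thm. 35]. This extends a theorem of [MSS].

### New results

The **homoclinic graph** $\Gamma(K)$ of an isolated non-saddle set is defined as follows.

- It has a positive vertex for each component of $W^+$ and a negative vertex for each component of $W^-$.
- It has an edge for each component $E$ of $\mathcal H$, joining the two vertices that contain $E$.
- The edge $E$ is *regular* if $E\cup K$ is closed, and *dissonant* otherwise.

A *marked graph* is a bipartite multigraph with a finite nonempty vertex set $V^+\sqcup V^-$ and at most countably many edges, some of which are declared regular. A regular edge may not share an endpoint with another edge. Isomorphisms must preserve signs and regular edges. Lemma 2 shows that $\Gamma(K)$ is a marked graph. Put

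$$\operatorname{rk}\Gamma=\#\{\text{vertices}\}-\#\{\text{components}\}.$$

The components of $\Gamma(K)$ correspond to those of $\mathcal I(K)\setminus K$. For connected $K$, their ranks are Barge's local complexities, and $\operatorname{rk}\Gamma(K)=\mathfrak c$.

Let $c(M)$ be the *corank* of $\pi_1(M)$, that is, the supremum of the ranks of its free quotients. Note that $c(M)=0$ if and only if $H^1(M;\mathbb Z)=0$. *Adding a handle* to a surface means taking its connected sum with a torus or a Klein bottle.

**Theorem A.**

1. *Let $K\subset M$ be an isolated non-saddle set with $m$ components. If $\Gamma(K)$ has $s$ vertices and $M\setminus K$ has $u$ components, then*
$$\operatorname{rk}\Gamma(K)\le s-u\le c(M)+m-1.$$
2. *Let $M$ be closed and smooth, let $\Gamma$ be a marked graph, let $m\geq1$, and put $b=\max(0,\operatorname{rk}\Gamma-m+1)$. Some flow on $M$ has an isolated non-saddle set with at most $m$ components and homoclinic graph $\Gamma$ if and only if the following holds:*
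   - *for $n\ge3$: $b\le c(M)$;*
   - *for $n=2$: $M$ is obtained by adding $b$ handles to a closed connected surface in which the simple graph underlying $\Gamma$ embeds.*

   *When the flow exists, it can be chosen $C^\infty$.*

The case $m=1$, $c(M)=0$ of part 1 is the structure theorem of [BS]. A single dissonant edge in part 2 gives their existence theorem, without orientability. Taking $\Gamma$ to be a forest shows that, on every closed smooth manifold, **the possible lists of local complexities are exactly those with sum at most $c(M)$**.

The gain over cohomological bounds is unbounded. There are closed orientable 3-manifolds with arbitrarily large first Betti number and $c(M)=1$ [H]. Cup products of degree-one classes do not close the gap either. Take the principal torus bundle over $T^k$ with Chern classes $x_i\smile x_j$, $i<j$. It has $H^1(M;\mathbb Z)=\mathbb Z^k$, and all these products vanish. Its fundamental group is nilpotent, so $\mathfrak c\le1$.

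On the orientable surface of genus $g$, the condition for connected $K$ reads
$$\operatorname{rk}\Gamma+\operatorname{genus}(\Gamma)\le g .$$
This sharpens $\mathfrak c\le g$. For example, the graph $K_{3,3}$ has rank $5$ but first occurs in genus $6$.

**Theorem B.** *Let $K$ be a connected isolated non-saddle set of a flow $\varphi$ on $M$, with isolating neighbourhood $Q$. For every flow $\psi$ close enough to $\varphi$ in the compact-open topology, the maximal $\psi$-invariant subset $K_\psi$ of $Q$ satisfies*
$$\beta_{n-1}(K_\psi)\le\beta_{n-1}(K),$$
*and the following are equivalent:*

1. *$K_\psi$ is nonempty and non-saddle;*
2. *$K_\psi$ has the shape of $K$;*
3. *$\beta_{n-1}(K_\psi)=\beta_{n-1}(K)$.*

Thus dynamical and topological robustness are equivalent with no assumption of differentiability, compactness, orientability or vanishing of $H^1$. Condition 3 uses one Betti number of the abstract space $K_\psi$. It needs no information about the embedding or connectedness of $K_\psi$.

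**Theorem C.** *For every isolated non-saddle set $K\subset M$, the number $\beta_n(\mathcal I(K),K)$ is finite, and the number of dissonant edges is*
$$\beta_1(\mathcal I(K),K)-\beta_n(\mathcal I(K),K).$$
*This difference vanishes if and only if there are no dissonant points.*

For $n=2$ the difference, when finite, equals $\chi(K)-\chi(\mathcal I(K))$. So Theorem C contains [BS, Thm. 32].

**Theorem D.** *For every $n\ge3$ there is a $C^\infty$ flow on $\mathbb R^n$ such that every orbit converges to $0$, the set $\{0\}$ is an isolated invariant set, and $0$ is neither positively nor negatively stable.*

So the planar theorems of [BS] and [MSS] extend to no higher dimension.

## 2. Transverse blocks

Call a compact set $N\subset M$ a *transverse block* if its frontier $\Sigma$ is a disjoint union of compact sets $\Sigma^+$ and $\Sigma^-$ with the following property. For each $x\in\Sigma^+$ there is $\varepsilon>0$ such that
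$$x[-\varepsilon,0)\cap N=\emptyset,\qquad x(0,\varepsilon]\subset\operatorname{int}N,$$
and the same holds on $\Sigma^-$ with time reversed.

As for any isolating block, the exit times
$$\tau^+(x)=\sup\{t\ge0:x[0,t]\subset N\},\qquad \tau^-(x)=\sup\{t\ge0:x[-t,0]\subset N\}$$
are continuous maps $N\to[0,\infty]$.

Successive visits of an orbit to $\Sigma$ alternate between the disjoint compact sets $\Sigma^+$ and $\Sigma^-$. Every point near $\Sigma$ crosses it within a short time. Hence, for small $\varepsilon$, the flow embeds $\Sigma\times(-\varepsilon,\varepsilon)$ as an open subset of $M$. It follows that $N$, $\Sigma$ and $M\setminus\operatorname{int}N$ are neighbourhood retracts in $M$, and so are ANRs. In particular, $N$ and $\Sigma$ have finite-dimensional cohomology.

The space $\Sigma$ need not be a manifold, but $\Sigma\times\mathbb R$ is an $n$-manifold. For open $U\subset\Sigma$, Poincaré duality therefore gives isomorphisms
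$$H^k_c(U)\cong H_c^{k+1}(U\times\mathbb R)\cong H_{n-1-k}(U),\tag{1}$$
which are natural for inclusions of open sets.

Let $S$ be the maximal invariant subset of $N$. Define compact sets
$$A=\{x\in N:\max(\tau^+(x),\tau^-(x))=\infty\},\qquad A_t=\{x\in A:\min(\tau^+(x),\tau^-(x))\ge t\}.$$
Call $N$ *uncrossed* if $A=N$. By [BS, Prop. 3], every isolated non-saddle set has arbitrarily small isolating blocks in which every point has a semi-orbit contained in the block. The entrance and exit sets of such a block are disjoint, so it is an uncrossed transverse block.

The next lemma is essentially known [GMRS, BS].

**Lemma 1.** *Let $N$ be a transverse block.*

(a) *Each $A_t$ is a deformation retract of $A$, and $S\hookrightarrow A$ is a shape equivalence.*

(b) *If $N$ is nonempty and uncrossed, then $S$ is nonempty and non-saddle.*

(c) *If $N$ is connected and $S$ is nonempty and non-saddle, then $N$ is uncrossed.*

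*Proof.* (a) The deformation is
$$(x,\lambda)\mapsto x\cdot\lambda\big((t-\tau^-(x))_+-(t-\tau^+(x))_+\big),\qquad 0\le\lambda\le1.$$
At each point of $A$ at most one of the two terms is nonzero. The sets $A_t$ decrease to $S$, so the second claim follows from the continuity of shape.

(b) The set $S$ contains a limit set of each point of $N$. The sets $A_t$ form a neighbourhood basis of $S$, and each point of $A_t$ has a semi-orbit in $A_t$.

(c) Since $S$ is non-saddle, it has an open neighbourhood $O\subset A$. Let $x\in A$, say with $\tau^+(x)=\infty$. Then $xt\in O$ for some $t>0$. For $y\in N$ near $x$ we have $\tau^+(y)>t$ and $yt\in O$, so $y\in A$. Thus $A$ is nonempty, open and closed in $N$. ∎

We also use a standard way of slowing down a vector field.

**Rescaling.** *If $Y$ is a smooth vector field on an open subset $\Omega$ of a closed smooth manifold or of $\mathbb R^n$, there is a smooth function $\rho>0$ on $\Omega$ such that $\rho Y$, extended by zero, is smooth and bounded.*

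Indeed, take a locally finite partition of unity $(\chi_i)$ with compact supports in $\Omega$. Put $\rho=\sum\varepsilon_i\chi_i$, where $\varepsilon_i>0$ and $\|\varepsilon_i\chi_iY\|_{C^i}\le2^{-i}$.

## 3. The homoclinic graph and Theorem C

Fix an uncrossed transverse block $N$ for $K$. An orbit lies in $W^+$ if and only if it meets $\Sigma^+$, and in that case it meets $\Sigma^+$ exactly once. The same holds for $W^-$ and $\Sigma^-$. Hence the sets $W^\pm$ are open, and the flow gives homeomorphisms
$$W^\pm\cong\Sigma^\pm\times\mathbb R,\qquad N\setminus K\cong\Sigma\times[0,\infty).\tag{2}$$
In the second one, the last coordinate is $\min(\tau^+,\tau^-)$.

The vertices of $\Gamma(K)$ thus correspond to the finitely many components of $\Sigma$. The edges are open and invariant, so there are at most countably many. For an edge $E$, put $U_E^\pm=E\cap\Sigma^\pm$. These sets are connected and open in $\Sigma$, and $E\cong U_E^\pm\times\mathbb R$. Both are homeomorphic to the orbit space of $E$.

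**Lemma 2.** *An edge $E$ is regular if and only if $U_E^+$ is compact. A regular edge shares no endpoint with another edge. Dissonant points exist if and only if some edge is dissonant.*

*Proof.* If $E\cup K$ is closed, then $U_E^+$ is compact. Conversely, suppose $U_E^+$ is compact. Then so is $U_E^-$, and the continuous transit time from $U_E^-$ to $U_E^+$ is bounded by some $T$. Hence
$$E\cup K=K\cup U_E^-(-\infty,T]\cup U_E^+[0,\infty).$$
This set is compact, because $U_E^\pm\cdot(\pm t)\subset A_t$ and the $A_t$ shrink to $K$. In this case the sets $U_E^\pm$ are whole components of $\Sigma$, which proves the second claim.

In particular there are only finitely many regular edges. So if all edges are regular, then $\mathcal H\cup K$ is closed. If $E$ is dissonant, a point of $\overline E\setminus(E\cup K)$ lies in no other edge, because edges are open. It is therefore a dissonant point. ∎

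**Proof of Theorem C.** Let $O=\operatorname{int}N$. Both $O$ and $N$ deformation retract onto $A_1$, so $K\hookrightarrow O$ induces an isomorphism in cohomology by Lemma 1. Together with excision, this gives
$$H^*(\mathcal I(K),K)\cong H^*(\mathcal I(K),O)\cong H^*(W^+\cup W^-,\,O^+\sqcup O^-),$$
where $O^+=\Sigma^+(0,\infty)$ and $O^-=\Sigma^-(-\infty,0)$.

By (2), $H^*(W^\pm,O^\pm)=0$. The intersection of the pairs $(W^+,O^+)$ and $(W^-,O^-)$ is $(\mathcal H,\emptyset)$. The relative Mayer–Vietoris sequence therefore yields
$$H^{k+1}(\mathcal I(K),K)\cong H^k(\mathcal H)\cong\prod_E H^k(U_E^+).\tag{3}$$
Taking $k=0$ shows that $\beta_1(\mathcal I(K),K)$ counts all edges, as an element of $\mathbb N\cup\{\infty\}$.

By (1), $H^{n-1}(U_E^+)$ is dual to $H^0_c(U_E^+)$. The latter is $\mathbb Z_2$ if $U_E^+$ is compact and $0$ otherwise. So $\beta_n(\mathcal I(K),K)$ counts the regular edges. Lemma 2 completes the proof. ∎

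For attractors without external explosions, where every edge is regular, formula (3) and the equality $\beta_1=\beta_n$ appear in [SG]; see also [BSS, Thm. 3.1].

## 4. Proof of Theorem A

### 4.1. The inequality

Keep the block $N$ and put $P=M\setminus\operatorname{int}N$. By (2), $P$ is a deformation retract of $M\setminus K$, so it has $u$ components. Each of them meets $\Sigma$, since otherwise it would be open and closed in $M$.

A homoclinic orbit meets $P$ in an arc from $\Sigma^-$ to $\Sigma^+$. Hence adjacent vertices, viewed as components of $\Sigma$, lie in the same component of $P$. So $\Gamma(K)$ has at least $u$ components, and $\operatorname{rk}\Gamma(K)\le s-u$.

Now write
$$M=P\cup(\Sigma\times[0,1])\cup A_1.$$
By Lemma 1, $A_1$ is an ANR with $m$ components. Collapse each component of $P$ and of $A_1$ to a point, and project each component of $\Sigma\times[0,1]$ to an interval. This gives a map $q$ from $M$ onto a connected graph $G$ with $u+m$ vertices and $s$ edges.

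The collapsed components are path connected, so every edge loop in $G$ is, up to homotopy, the image of a loop in $M$. Thus $q_*$ maps $\pi_1(M)$ onto a free group of rank
$$\beta_1(G)=s-u-m+1.$$
This proves part 1.

It also shows that $\beta_1(G)\ge b$ whenever $K$ has at most $m$ components and graph $\Gamma$. This proves necessity in part 2 for $n\geq3$.

### 4.2. Necessity on surfaces

Let $n=2$. A component $Z$ of $\Sigma$ is a Peano continuum such that $Z\times\mathbb R$ is a surface without boundary. By invariance of domain, $Z$ contains no simple triod. A Peano continuum with no simple triod is a point, an arc or a circle, so $Z$ is a circle. Thus $\Sigma$ consists of bicollared circles.

Cut $M$ along these circles and cap all boundary circles with discs. For each pair of adjacent vertices, choose one homoclinic orbit joining them. These orbits give disjoint arcs in $P$. Joining their endpoints radially to the centres of the caps embeds the simple graph underlying $\Gamma$ in the capped-off $P$.

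The surface $M$ is the connected sum of all the capped pieces, with $\beta_1(G)\ge b$ handles added. Let $F$ be this connected sum with all but $b$ of the handles added. Connected sums can be performed away from an embedded finite graph, so the graph embeds in $F$, as required.

### 4.3. Constructing the flow

Let $\Gamma_1,\dots,\Gamma_l$ be the components of a marked graph $\Gamma$.

**Lemma 3.** *Let $P_1,\dots,P_l$ be disjoint compact connected smooth $n$-dimensional submanifolds of a closed smooth manifold $M$. Suppose the boundary components of $P_j$ are labelled bijectively by the vertices of $\Gamma_j$, and that:*

- *if $\Gamma_j$ is a regular edge, then $P_j\cong Z\times[0,3]$ for a closed manifold $Z$;*
- *otherwise, $P_j$ contains disjoint neatly embedded arcs, one for each pair of adjacent vertices, joining the corresponding boundary components.*

*Then $K=M\setminus\bigcup_j\operatorname{int}P_j$ is an isolated non-saddle set of a smooth flow, and $\Gamma(K)\cong\Gamma$.*

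*Proof.* In the first case put $\Omega_j=Z\times(0,3)$. Let $Y$ be the unit field along the intervals, directed from the negative boundary component to the positive one.

In the second case choose a collar $\partial P_j\times[0,1]$ and disjoint tubes $D^{n-1}\times[0,3]$ around the arcs, each running from a negative to a positive boundary component. Choose them so that each tube meets the collar exactly in $D^{n-1}\times([0,1]\cup[2,3])$, and so that there the tube lines are collar lines, with collar parameter $t$ or $3-t$.

In each tube choose an open set $U\subset\operatorname{int}D^{n-1}$ with one component for each edge between the two corresponding vertices. Let $\Omega_j$ be the union of $\partial P_j\times(0,1)$ and all the sets $U\times(0,3)$. Let $Y$ be the unit field along the lines, directed away from the negative boundary components and towards the positive ones.

Rescale $Y$ on $\Omega=\bigcup\Omega_j$ and extend it by zero. All points outside $\Omega$ are fixed, and the other orbits are the maximal lines in $\Omega$. The union of $K$ with the collars of width $1/2$ is an uncrossed transverse block whose maximal invariant subset is $K$. So $K$ is isolated and non-saddle, and its graph has the required signed vertices.

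In the first case, $\Omega_j$ is one regular edge. In the second case, a collar line that is not part of some $U\times(0,3)$ has one end at a fixed point outside $K$, so it is not homoclinic. The edges in $P_j$ are therefore exactly the components of the sets $U\times(0,3)$. Their orbit spaces are nonempty open subsets of $\mathbb R^{n-1}$, so these edges are dissonant by Lemma 2. ∎

It remains to find submanifolds $P_j$ for which $K$ has at most $m$ components. Put $r=\operatorname{rk}\Gamma$, so that $0\le r-b\le m-1$.

### 4.4. Sufficiency for $n\ge3$

Suppose $b\le c(M)$. Then $M$ contains $b$ disjoint closed connected two-sided hypersurfaces whose union has connected complement. This is classical (see [J, MM]), and we recall the argument.

Realize an epimorphism onto the free group of rank $b$ by a map from $M$ to a wedge of $b$ circles. Make the map transverse to one point in each circle. The preimage of these points is a closed two-sided hypersurface. The image of a loop is determined by its sequence of signed crossings, so the epimorphism factors through the fundamental group of the dual graph of this hypersurface. That graph therefore has at least $b$ edges outside a spanning tree. Keep the components corresponding to $b$ such edges.

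Add to these hypersurfaces the boundaries of $r-b$ small disjoint balls in their complement. Thicken all $r$ hypersurfaces to disjoint slabs $Z_i\times[0,3]$. The complement of the interiors of the slabs consists of $r-b$ balls and one further component $C$. We may assume that every face $Z_i\times\{0\}$ lies in $\partial C$.

If $\Gamma_j$ has $k\ge2$ vertices, assign $k-1$ slabs to it. Join their $0$-faces in a chain by $k-2$ thin one-handles inside $C$, all disjoint. The result $P_j$ is connected and has $k$ boundary components: the $k-1$ untouched faces and the connected sum of the $0$-faces. For $k=2$ it is a single slab. If $\Gamma_j$ is a single vertex, let $P_j$ be a small ball in what remains of the interior of $C$.

Since $n\ge3$, removing the handles and balls leaves $C$ connected, and the disjoint arcs required by Lemma 3 exist by general position. The resulting $K$ has $r-b+1\le m$ components.

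### 4.5. Sufficiency for $n=2$

Suppose $M$ is obtained by adding $b$ handles to $F$, and the simple graph underlying $\Gamma$ embeds in $F$. We may assume its edges are smooth arcs.

Take disjoint regular neighbourhoods of its components, and cap their boundaries to obtain closed surfaces $F_1,\dots,F_l$. Cutting $F$ along all these boundary circles shows that
$$F\cong F_0\#F_1\#\cdots\#F_l$$
for some closed connected surface $F_0$, which absorbs the other pieces and any handles.

Let $P_j$ be $F_j$ with a small open disc removed around each vertex. The edges of the embedded graph give the arcs required by Lemma 3. If $\Gamma_j$ is a single edge, then $P_j$ is an annulus.

Form the connected sum by joining each $F_j$ to $F_0$ at one of its vertex discs. There remain $r$ vertex discs. For $b$ of them, remove the disc, remove a new disc from $F_0$, and identify the two boundary circles. Each identification adds a handle, and its direction can be chosen to produce either type of handle. So the resulting surface can be made homeomorphic, and hence diffeomorphic, to $M$.

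The complement of $\bigcup\operatorname{int}P_j$ consists of $r-b$ discs and a copy of $F_0$ with holes. It has at most $m$ components. Lemma 3 completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

The key point is that an orbit crossing a transverse block always lowers $\beta_{n-1}$.

**Proposition 4.** *Let $N$ be a transverse block with maximal invariant subset $S$. The restriction $H^{n-1}(N)\to H^{n-1}(S)$ is surjective. It is injective if and only if $N$ is uncrossed.*

*Proof.* By Lemma 1 we may replace $S$ by $A$. Put $U=\Sigma^+\setminus A$. The map $(x,\lambda)\mapsto x\cdot\lambda\tau^+(x)$ is a homeomorphism $U\times[0,1]\to N\setminus A$. Hence restriction gives an isomorphism $H_c^*(N\setminus A)\cong H_c^*(U)$.

Consider the exact sequence
$$H_c^{n-1}(N\setminus A)\xrightarrow{\ j\ }H^{n-1}(N)\longrightarrow H^{n-1}(A)\longrightarrow H_c^n(N\setminus A).$$
The last group is $H_c^n(U)$, which vanishes by (1). This proves surjectivity. If $N$ is uncrossed, injectivity is trivial.

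Otherwise $U\ne\emptyset$. The inclusion of pairs $(\Sigma^+,\Sigma^+\cap A)\subset(N,A)$ gives a commutative square
$$\begin{array}{ccc}
H_c^{n-1}(N\setminus A)&\xrightarrow{\ j\ }&H^{n-1}(N)\\
\downarrow{\scriptstyle\cong}&&\downarrow\\
H_c^{n-1}(U)&\longrightarrow&H^{n-1}(\Sigma^+).
\end{array}$$
By (1), the bottom arrow is the map $H_0(U)\to H_0(\Sigma^+)$, which is nonzero. So $j\ne0$, and the restriction is not injective. ∎

A transverse block need not remain a block after a $C^0$ perturbation. We build a new one of the same homotopy type by averaging along orbits, a device that goes back to Whitney's construction of local sections.

**Proposition 5.** *Let $N$ be an uncrossed transverse block for $\varphi$. Every flow $\psi$ close enough to $\varphi$ has a transverse block $B$ such that $A_3\subset B\subset N$ and $B\hookrightarrow N$ is a homotopy equivalence. Here $A_3$ is defined using $\varphi$.*

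*Proof.* Using the exit times of $\varphi$, put $f=\min(\tau^+,\tau^-,6)$ on $N$ and $f=0$ elsewhere. Then $f$ is continuous, $A_3=\{f\ge3\}$, and $|f(\varphi_tx)-f(x)|\le|t|$. Since $N$ is uncrossed,
$$|f(\varphi_1x)-f(x)|=1\quad\text{whenever }1\le f(x)\le5.\tag{4}$$

For $\psi$ near $\varphi$ we have
$$|f(\psi_tx)-f(\varphi_tx)|\le\tfrac14\qquad(x\in M,\ 0\le t\le1).\tag{5}$$
To see this, choose a compact set $C$ whose interior contains $\varphi_t(N)$ for all $t\in[-1,0]$. The same inclusion holds for nearby $\psi$, so both terms in (5) vanish for $x\notin C$. On $C\times[0,1]$, inequality (5) follows from uniform closeness.

Define
$$g(x)=\int_0^1f(\psi_tx)\,dt .$$
Then $|g-f|\le3/4$. The derivative of $g$ along $\psi$ is the continuous function $\dot g(x)=f(\psi_1x)-f(x)$. By (4) and (5),
$$|\dot g|\ge\tfrac34\quad\text{on }\{2\le g\le4\}.$$
Hence $B=\{g\ge2\}$ is a transverse block for $\psi$. Its frontier is $\{g=2\}$, split according to the sign of $\dot g$.

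Moreover, $B$ deformation retracts onto $B'=\{g\ge4\}$. Move each point of $\{2\le g\le4\}$ along $\psi$, in the direction in which $g$ increases, until $g=4$. The required time is continuous, because $|\dot g|\ge3/4$ there.

Finally, $|g-f|<1$ gives
$$B'\subset A_3\subset B\subset N.$$
The inclusions $B'\subset B$ and $A_3\subset N$ are homotopy equivalences. So $A_3\subset B$ has both a right and a left homotopy inverse, and is a homotopy equivalence. Therefore $B\subset N$ is one too. ∎

**Proof of Theorem B.** Choose an uncrossed transverse block $N\subset Q$ for $K$. By Lemma 1 it has the shape of $K$, so it is connected.

Each point of the compact set $Q\setminus\operatorname{int}A_3$ is carried outside $Q$ by some $\varphi_t$. By compactness, the same holds for all $\psi$ near $\varphi$. Hence $K_\psi\subset A_3$, and $K_\psi$ is the maximal $\psi$-invariant subset of the block $B$ of Proposition 5. This block is connected and has the shape of $K$.

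Proposition 4 gives
$$\beta_{n-1}(K_\psi)\le\beta_{n-1}(B)=\beta_{n-1}(K)<\infty,$$
with equality if and only if $B$ is uncrossed for $\psi$. By Lemma 1(b) and (c), this is equivalent to condition 1. By Lemma 1(a), it implies condition 2. Condition 2 implies condition 3 because Čech cohomology is a shape invariant. ∎

**Sharpness.** On $Z\times\mathbb R$ consider
$$\dot x=0,\qquad \dot y=\frac{y^2+\lambda h(x)}{1+y^2},$$
where $Z$ is compact and the smooth function $h\ge0$ vanishes at exactly one point. The non-saddle set $Z\times\{0\}$ at $\lambda=0$ continues to a one-point saddle set for $\lambda>0$. Taking $Z=S^{n-1}$ shows that the Betti numbers in degrees other than $n-1$, even all together, cannot replace $\beta_{n-1}$. Taking $Z=[0,1]$ shows that Theorem B fails on manifolds with boundary.

## 6. Proof of Theorem D

Write $\mathbb R^n=\mathbb C\times\mathbb R^{n-2}$, and let $X$ be the vector field
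$$\dot w=(1-|w|^2+i)w,\qquad\dot z=-z.$$
With $w=re^{i\theta}$ we have $\dot r=r(1-r^2)$ and $\dot\theta=1$.

Fix a unit vector $v\in\mathbb R^{n-2}$. In the half-hyperplane where $w$ is real and nonnegative, define
$$J=\{(r,rv):0\le r\le\tfrac12\},\qquad D=\{(r,z):\tfrac12\le r\le\tfrac32,\ |z|\le1\},\qquad L=J\cup D.$$
The only zero of $X$ is the origin, which lies in $L$. By a *curve* we mean a maximal integral curve of the restriction of $X$ to $\mathbb R^n\setminus L$.

**(i) Every curve tends to a point of $L$ in forward time.** If $w=0$, it tends to the origin. Otherwise $r\to1$, $z\to0$ and $\theta\to\infty$ along the forward $X$-orbit, so that orbit meets $D$. The curve ends where the orbit first meets $L$.

**(ii) Some curve tends to $L$ in both time directions.** Take the circle $\{r=1,\ z=0\}$ with the point $(1,0)$ removed.

**(iii) No curve stays within distance $\varepsilon=e^{-\pi}/4$ of $L$.** Suppose one does. Curves with $w=0$ are unbounded, so this curve ends, say at time $0$, at a point $(r_0,z_0)\in L$ with $r_0>0$.

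The curve is bounded, and it cannot reach $L$ while $-2\pi<\theta<0$. So it is defined at time $-\pi$. At that time $w=-r$, so its distance from $L$ is at least $r$, and hence $r\le\varepsilon$. Since $\dot r\le r$, it follows that $r_0\le1/4$.

The endpoint therefore lies in $J$, and $|z_0|=r_0$. At all negative times the $X$-orbit satisfies $r<r_0<|z|$, so it never meets $L$. The whole backward orbit thus belongs to the curve. But $|z|\to\infty$ along it, which is a contradiction.

It remains to collapse $L$ to a point. The compact set $L$ is star-shaped about $p=(\frac12,\frac12v)$. Choose a smooth function $\eta\ge0$ that vanishes exactly on $L$ and equals $1$ outside a compact set. The flow of the radial field $\eta(x)(x-p)$, started on a large sphere about $p$, gives a diffeomorphism $S^{n-1}\times\mathbb R\to\mathbb R^n\setminus L$. Composing its inverse with $(\xi,t)\mapsto e^t\xi$ gives a diffeomorphism
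$$h:\mathbb R^n\setminus L\to\mathbb R^n\setminus\{0\}.$$
The backward images of the large ball under the radial flow are compact neighbourhoods of $L$ that decrease to $L$. Hence $h(x)\to0$ if and only if $x\to L$.

Rescale $h_*X$ so that it extends by zero to a bounded smooth vector field on $\mathbb R^n$. Its nonconstant orbits are the images of the curves. By (i), every orbit converges to $0$. By (iii), $\{0\}$ is an isolated invariant set. By (ii), there is an orbit homoclinic to $0$, so $0$ is stable in neither time direction. ∎
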